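# Polarized Photons as Charged Particles: A Goldberg–Sachs Theorem for the First Order Correction to a Geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first order influence of helicity on light rays is studied in an arbitrary spacetime. Wherever there is a shear-free null geodesic congruence, an explicit algebraic shift turns polarized rays into orbits of a massless charge in a single effective Maxwell field. A canonical shift of this kind, rational in the momentum, exists locally if and only if there is a gauged Killing spinor with unequal numbers of primed and unprimed indices. For shifts whose denominators have only linear and quadratic factors, the admissible Einstein spacetimes are exactly the algebraically special ones.

## 1. Introduction

The coupling of spin to curvature has been known since the work of Mathisson and Papapetrou [1]. Turakulov and Safonova [2] applied it to photons. They expressed the first order correction to a Schwarzschild geodesic as a quadrature and found that the ray leaves its plane. The effect was later derived from wave equations [3, 4] and became known as the gravitational spin Hall effect. The equations of motion are now written as [5]

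$$
\dot x^a=p^a+\frac{S^{ab}\,p^c\nabla_c t_b}{t\cdot p},\qquad 
\frac{Dp^a}{d\lambda}=-\frac12R^a{}_{bcd}\,p^bS^{cd}. \tag{1}
$$

Here $p$ is null and $t$ is the unit timelike field that defines the centroid. The spin tensor annihilates $p$ and $t$ and is proportional to the helicity $s$. The equations hold to first order in $s$, that is, in the wavelength.

Their algebraic solution has so far relied on the hidden symmetry of type D spacetimes. Frolov [6] used it in the Schwarzschild metric, and Andersson, Gray and Oancea [7] used it to prove integrability. Oancea [8], adapting a method of Skoupý and Witzany [9] for massive bodies, found an algebraic shift that carries solutions of Eq. (1) to null geodesics in conformally Carter spacetimes. Seenivasan et al. [10] showed that, given a Killing–Yano tensor, a shifted massive body obeys a Lorentz equation. A Lorentz form of the photon equations is also known in general metrics (see [11]), but its field is built from a chosen family of neighbouring rays and changes with that family.

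In the present work we determine when a shift can reduce Eq. (1) to the Lorentz equation with one field for all rays. No Killing vector or Killing–Yano tensor is needed, and the method reaches Einstein spacetimes of types II, III and N. We construct the shift (Theorem 1), prove that our condition is necessary (Theorem 2), and obtain an analogue of the Goldberg–Sachs theorem (Theorem 3). We then compute the field for the Robinson–Trautman metrics, which include the case of Ref. [2].

The one-form that we attach to a shear-free congruence is not new. It was studied by Sommers [12] and by Benn, Charlton and Kress [13], and it underlies the Debye potential and Teukolsky equations [14]. For such congruences, Theorem 1 is a ray counterpart of those wave equations.

## 2. Null geodesics and polarization

### 2.1. Phase space for photons

We use the signature $(+,-,-,-)$, the convention $[\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b$, and the spinor index rules of Ref. [15]. The metric is smooth, and all statements are local.

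Let $\mathcal N$ be the seven-dimensional manifold of pairs $(x,p)$ with $p$ null and future directed. The form

$$
\omega=d(p_a\,dx^a)=Dp_a\wedge dx^a
$$

has rank six on $\mathcal N$. Its kernel is spanned by the geodesic spray $X$. A small perturbation of $\omega$ still has a one-dimensional kernel, whose integral curves we call its rays.

If $F$ is a closed two-form on spacetime, the rays $(y,q)$ of $\omega+sF$ obey the Lorentz equation

$$
\dot y^a=q^a,\qquad \frac{Dq_a}{d\lambda}=sF_{ab}\,q^b,\qquad q\cdot q=0. \tag{2}
$$

For $F=d\mathcal A$ they are the characteristics of the Hamilton–Jacobi equation

$$
g^{ab}(\partial_a\psi-s\mathcal A_a)(\partial_b\psi-s\mathcal A_b)=0 .
$$

### 2.2. Polarization basis

Write $p^a=\xi^A\bar\xi^{A'}$ and put

$$
\eta_A=\frac{t_{AA'}\bar\xi^{A'}}{t\cdot p},\qquad e^a=\xi^A\bar\eta^{A'} .
$$

Then $\eta_A\xi^A=1$, $e\cdot\bar e=-1$, and $e$ is orthogonal to $p$ and $t$. We fix the orientation so that $\mathrm{Re}\,e$, $\mathrm{Im}\,e$ and the direction of propagation form a right-handed triad. The spin tensor and the polarization connection are

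$$
S^{ab}=is\,(e^a\bar e^b-\bar e^ae^b),\qquad 
B=i\,\bar e_aDe^a=2\,\mathrm{Im}(\eta_AD\xi^A). \tag{3}
$$

The form $dB$ does not depend on the phase of $\xi$, so it is defined on $\mathcal N$. Appendix A verifies three properties of it.

1. To first order in $s$, the solutions of Eq. (1) are the rays of $\omega+s\,dB$. This is the familiar variational description [4, 16].
2. The form $dB$ is rational in $p$, with poles only at $t\cdot p=0$.
3. On the celestial sphere $x=\mathrm{const}$, $t\cdot p=1$, it is the area form of the unit sphere.

### 2.3. Gauged Killing spinors

A nowhere vanishing symmetric spinor field of valence $(j,k)$ defines a polynomial

$$
P=P_{A_1\dots A_jA'_1\dots A'_k}\,\xi^{A_1}\cdots\xi^{A_j}\,\bar\xi^{A'_1}\cdots\bar\xi^{A'_k}.
$$

We let $X$ act on $\xi$ by parallel transport, so that $XP=p^a\nabla_aP$, where $\nabla_a$ acts on the coefficients. We call $P$ a *gauged Killing spinor* if

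$$
XP=(\Gamma\cdot p)\,P \tag{4}
$$

for some complex one-form $\Gamma$ on spacetime. We call it *unbalanced* if $j\ne k$. The Walker–Penrose constant [17] of a type D vacuum is an example, with valence $(2,0)$ and $\Gamma=0$.

For valence $(1,0)$ we have $P=o_A\xi^A$. Complete $o^A$ to a dyad with $o_A\iota^A=1$ and null tetrad $(l,n,m,\bar m)$. In Newman–Penrose notation [18],

$$
\nabla_ao_B=(\varepsilon n_a+\gamma l_a-\alpha m_a-\beta\bar m_a)\,o_B-(\kappa n_a+\tau l_a-\rho m_a-\sigma\bar m_a)\,\iota_B .
$$

Setting $\xi^A=a\,o^A+b\,\iota^A$, so that $P=b$, we find

$$
XP=(\Gamma\cdot p)P+a^2(\kappa\bar a+\sigma\bar b),
$$

$$
\Gamma_a=(\varepsilon+\rho)\,n_a+\gamma\, l_a-(\beta+\tau)\,\bar m_a-\alpha\, m_a . \tag{5}
$$

Hence $o_A$ is a gauged Killing spinor exactly when $\kappa=\sigma=0$, that is, when $l$ is geodesic and shear-free [12].

## 3. The Papapetrou Equation

### 3.1. Reduction to the Lorentz equation

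A *shift* is a vector field $W$ on $\mathcal N$. It moves the point by $v^a$ and changes the momentum, relative to parallel transport, by $w_a$, with $w\cdot p=0$. We write

$$
\Theta=i_W\omega=w_a\,dx^a-v^aDp_a .
$$

Let $Q(x,p)$ be a real homogeneous polynomial in $p$ that does not vanish identically on any light cone. The shift is *rational with denominator $Q$* if $v$ and $w$ are polynomials in $p$, with smooth coefficients, divided by a power of $(t\cdot p)\,Q$.

A *reduction* is a rational shift together with a closed spacetime two-form $F$ such that

$$
d\Theta+F=dB. \tag{6}
$$

This condition says that the shift is canonical: it carries the action of the photon into that of the charge, up to a total derivative. Indeed, the time-$s$ flow $\Phi_s$ of $W$ satisfies

$$
\Phi_s^*(\omega+sF)=\omega+s\,dB+O(s^2).
$$

Since $\omega$ has constant rank, the kernels of $\Phi_s^*(\omega+sF)$ and $\omega+s\,dB$ differ by $O(s^2)$. Solutions of ordinary differential equations depend smoothly on parameters. Therefore, on compact segments avoiding $Q=0$, the solutions of Eq. (1) are, up to parametrization,

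$$
x=y-s\,v(y,q)+O(s^2),\qquad p=q-s\,w(y,q)+O(s^2), \tag{7}
$$

where $(y,q)$ solves Eq. (2) and the momenta are compared by parallel transport.

We now construct a reduction from an unbalanced solution of Eq. (4). Put

$$
h=\frac1{j-k},\qquad \hat\eta_A=h\,\frac{\partial}{\partial\xi^A}\ln\frac{P}{\bar P}.
$$

In the variable $\xi$, the polynomials $P$ and $\bar P$ have degrees $j$ and $k$. Euler's identity then gives $\hat\eta_A\xi^A=1$. Differentiating $\ln(P/\bar P)=2i\arg P$ with respect to $\xi$, $\bar\xi$ and $x$ gives

$$
2\,\mathrm{Im}(\hat\eta_AD\xi^A)=2h\,d\arg P-2h\,\mathrm{Im}\Big(\frac{\nabla_aP}{P}\Big)dx^a .
$$

The spinors $\eta$ and $\hat\eta$ have the same contraction with $\xi$, so

$$
\eta_A-\hat\eta_A=c\,\xi_A,\qquad c=\hat\eta_A\eta^A .
$$

Also $\xi_AD\xi^A=e^aDp_a$. Equation (3) becomes

$$
B=2\,\mathrm{Im}(c\,e^a)\,Dp_a-2h\,\mathrm{Im}\Big(\frac{\nabla_aP}{P}\Big)dx^a+2h\,d\arg P .
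$$

We define

$$
v^a=-2\,\mathrm{Im}(c\,e^a),\qquad 
w_a=-2h\,\mathrm{Im}\Big(\frac{\nabla_aP}{P}-\Gamma_a\Big),\qquad 
\mathcal A_a=-2h\,\mathrm{Im}\,\Gamma_a . \tag{8}
$$

Equation (4) gives $w\cdot p=0$, so these components define a shift. Moreover,

$$
B=\Theta+\mathcal A+2h\,d\arg P,
$$

and the exterior derivative of this identity is Eq. (6) with $F=d\mathcal A$. Over a common denominator $(t\cdot p)^2P\bar P$, the numerators of $v$ and $w$ have equal degrees in $\xi$ and $\bar\xi$. They are therefore polynomials in $p$, as is $P\bar P$. We have proved the following.

**Theorem 1.** *Let $P$ be a gauged Killing spinor of valence $(j,k)$ with $j\ne k$. Then Eqs. (8) define a reduction whose denominator $P\bar P$ has degree $j+k$. Polarized rays are given by Eq. (7), where $(y,q)$ is the orbit of a massless charge $s$ in the field*

$$
F=-\frac{2}{j-k}\,d\,\mathrm{Im}\,\Gamma .
$$

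By Eq. (4), a geodesic that starts off the singular set $P=0$ never reaches it. If $\Gamma=0$, the auxiliary orbits are null geodesics. For valence $(2,0)$ this recovers the reducibility found in Ref. [8].

### 3.2. Necessity of the Killing spinor

Suppose now that a reduction with denominator $Q$ is given. Since $i_X\Theta=\omega(W,X)=0$, Eq. (6) and Cartan's formula give

$$
\mathcal L_X\Theta=i_X(dB-F). \tag{9}
$$

We pull everything back to the variables $(x,\xi,\bar\xi)$ in a smooth spin frame. All expressions are rational in $\xi$ and $\bar\xi$, so we may treat these as independent complex variables. The components of $X$ are polynomial. The right side of Eq. (9) has poles only at $t\cdot p=0$.

Factor $(t\cdot p)Q$ into irreducible polynomials $P_i$ in $(\xi,\bar\xi)$. One of them is $t\cdot p$, of valence $(1,1)$. The polynomials of a given valence fall into finitely many smooth, locally closed strata. On each stratum the factors keep their valences and multiplicities and vary locally holomorphically. Hence every open set contains a smaller one on which the $P_i$ are smooth in $x$, and are irreducible and mutually non-proportional at each point.

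The order of the pole of $\Theta$ along $P_i$ is bounded and lower semicontinuous in $x$. After shrinking the set again, these orders are constant. We keep $t\cdot p$ and those $P_i$ along which $\Theta$ has a pole, and discard the rest.

*Each remaining factor $P$ other than $t\cdot p$ satisfies Eq. (4).* This step is Darboux's argument for invariant curves [19]. Write $\Theta=\Theta_0/P^N$ with $N\geq1$, where $\Theta_0$ is regular along $P=0$ and not divisible by $P$. Then

$$
\mathcal L_X\Theta=\frac{\mathcal L_X\Theta_0}{P^N}-N\,\frac{(XP)\,\Theta_0}{P^{N+1}} .
$$

By Eq. (9) this expression has no pole along $P$. Since $P$ is irreducible, it must divide $XP$. The quotient is smooth in $x$ and has valence $(1,1)$, so it equals $\Gamma\cdot p$ for a one-form $\Gamma$.

*At least one remaining factor is unbalanced.* Fix $x$. The complex null directions form $Z=\mathbb{CP}^1\times\mathbb{CP}^1$. Removing the curve $t\cdot p=0$ leaves the complex sphere

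$$
\Sigma=\{p\cdot p=0,\ t\cdot p=1\},
$$

which retracts onto the real celestial sphere $\Sigma_0$. On $\Sigma$ the form $dB$ is closed and holomorphic, and $\int_{\Sigma_0}dB=\pm4\pi$.

Let $C\subset Z$ be the union of the remaining curves $P_i=0$. The form $F$ restricts to zero at fixed $x$. Thus on $Z\setminus C$ the form $\Theta$ is holomorphic and $d\Theta=dB$.

The sphere $\Sigma_0$ projects to the two factors of $Z$ with opposite degrees $\pm1$. Its intersection number with a curve of valence $(j,k)$ is therefore $\pm(j-k)$. Consider the exact sequence

$$
H_2(Z\setminus C)\longrightarrow H_2(Z)\longrightarrow H_2(Z,Z\setminus C)\cong H^2(C)\cong\bigoplus_i\mathbb Z ,
$$

where the first isomorphism is Alexander–Lefschetz duality [20]. The second arrow sends a class to its intersection numbers with the components of $C$.

If all remaining factors were balanced, $[\Sigma_0]$ would be sent to zero. It would then be represented in $Z$ by a cycle $\Sigma_1\subset Z\setminus C$. The group $H_2(\Sigma)$ is generated by $[\Sigma_0]$ and injects into $H_2(Z)$. So $\Sigma_1$ and $\Sigma_0$ would also be homologous in $\Sigma$, and Stokes' theorem would give

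$$
\pm4\pi=\int_{\Sigma_1}dB=\int_{\Sigma_1}d\Theta=0 .
$$

This contradiction proves the claim. An unbalanced factor is different from $t\cdot p$, so it divides $Q$.

**Theorem 2.** *If a reduction with denominator $Q$ exists on an open set, then, near every point of a dense open subset, some irreducible factor of $Q$ is an unbalanced gauged Killing spinor.*

Theorems 1 and 2 together give a necessary and sufficient condition, with no assumption on the Ricci tensor or on the degree of $Q$.

### 3.3. Algebraically special backgrounds

Let $l^a=o^A\bar o^{A'}$ be geodesic and shear-free, and take $P=o_A\xi^A$. Then

$$
P\bar P=l\cdot p,\qquad \hat\eta_A=o_A/P,\qquad c=\frac{\bar e\cdot l}{l\cdot p}.
$$

Equations (8) become

$$
s\,v^a=\frac{S^{ab}l_b}{l\cdot p},\qquad \mathcal A=-2\,\mathrm{Im}\,\Gamma , \tag{10}
$$

with $\Gamma$ given by Eq. (5). The first formula is the usual change of centroid [5], applied to the null "observer" $l$. The only rays excluded are those of the congruence itself.

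Conversely, suppose that $Q$ is a product of real polynomials of degree at most two. This class contains the shifts (10) and those of Ref. [8], whose denominator is the Carter constant.

The spinor $P$ of Theorem 2 divides one of the real factors of $Q$, and so does $\bar P$. These two polynomials are irreducible and have different valences, so $P\bar P$ divides that factor. Hence $j+k\le2$. A polynomial of valence $(2,0)$ or $(0,2)$ is reducible over $\mathbb C$. Up to conjugation, $P$ therefore has valence $(1,0)$, and by Section 2.3 it defines a shear-free null geodesic congruence.

Finally, we use the Goldberg–Sachs theorem [21]. If $R_{ab}\propto g_{ab}$ and the Weyl tensor is nonzero, a null direction field is geodesic and shear-free exactly when it is a repeated principal direction. Conformally flat regions always contain such congruences. The Petrov type is locally constant on a dense open set, and being algebraically special is a closed condition. We arrive at the following result.

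**Theorem 3.** *The following properties are equivalent, each being required near every point of some dense open set.*

*(a) There is a reduction whose denominator is a product of real polynomials of degree at most two.*

*(b) There is a reduction with a linear denominator.*

*(c) There is a shear-free null geodesic congruence.*

*If $R_{ab}\propto g_{ab}$, they hold if and only if the Weyl tensor is everywhere algebraically special or zero.*

For general metrics the bound "two" in (a) is sharp. Appendix B gives a metric that has a reduction with a cubic denominator and no shear-free null geodesic congruence.

Three limitations should be noted. The converse statements concern canonical shifts, as defined by Eq. (6). We have not decided whether a type I Einstein spacetime can admit a reduction of higher degree. Also, Eq. (2) need not be integrable: the reduction replaces the spin coupling by a Lorentz force, but it does not supply constants of motion.

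### 3.4. Robinson–Trautman and Schwarzschild backgrounds

Consider the metrics [21]

$$
ds^2=2\,du\,dr+2H\,du^2-\frac{2r^2}{f^2}\,d\zeta\,d\bar\zeta ,
$$

where $f(u,\zeta,\bar\zeta)>0$ and $H$ is an arbitrary function. They include radiative vacuum solutions of types II, III and N, which in general have no symmetry. Take

$$
l=\partial_r,\qquad n=\partial_u-H\partial_r,\qquad m=\frac fr\,\partial_\zeta .
$$

The Newman–Penrose commutators [18] show that $\rho$, $\varepsilon$ and $\gamma$ are real, and that

$$
\kappa=\sigma=\tau=0,\qquad \beta-\bar\alpha=-\frac{\partial_\zeta f}{r}.
$$

Equations (5) and (10) then give

$$
\mathcal A=-i\,(\partial_\zeta\ln f\,d\zeta-\partial_{\bar\zeta}\ln f\,d\bar\zeta),
$$

$$
F=\frac{i\,\mathcal K}{f^2}\,d\zeta\wedge d\bar\zeta-i\,du\wedge\big(\partial_u\partial_\zeta\ln f\,d\zeta-\partial_u\partial_{\bar\zeta}\ln f\,d\bar\zeta\big).
$$

Here $\mathcal K=2f^2\partial_\zeta\partial_{\bar\zeta}\ln f$ is the Gaussian curvature of $2f^{-2}d\zeta\,d\bar\zeta$. The photon thus sees a magnetic flux density equal to the curvature of the wave fronts, and an electric field produced by their change of shape. The function $H$ does not enter $F$.

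As a check, we return to the Schwarzschild metric of mass $M$. With $f=1+\zeta\bar\zeta/2$ and $\zeta=\sqrt2\tan(\theta/2)\,e^{-i\varphi}$, we obtain the monopole potential

$$
\mathcal A=(\cos\theta-1)\,d\varphi .
$$

The auxiliary charge conserves its energy $E$ and the vector $\mathbf J=\mathbf L-s\,\hat{\mathbf r}$, where $\mathbf L$ is its orbital angular momentum. It therefore moves on the cone $\hat{\mathbf r}\cdot\mathbf J=-s$, and its radial equation is the geodesic one.

Let $t$ be the static observer, and let $\chi$ be the angle between $p$ and the outward radial direction. By Eqs. (7) and (10), the photon is displaced from the charge along $\mathbf L$, through the angle $(s/L)(1+\cos\chi)$. With the polar axis along $\mathbf J$ and $D=L/E$, this gives

$$
\theta-\frac\pi2=-\frac{s}{ED}\cos\chi,\qquad 
\cos\chi=\pm\sqrt{1-\frac{D^2}{r^2}\Big(1-\frac{2M}r\Big)} ,
$$

where the upper sign refers to the outgoing branch.

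For a scattered ray, $\mathbf J=L\mathbf N+s\,\hat{\mathbf p}_{\rm in}$, where $\mathbf N$ is the normal to the plane of incidence. At exit $\hat{\mathbf p}_{\rm out}\cdot\mathbf J=s$. A ray bent through the angle $\delta$ therefore leaves that plane at the angle

$$
\frac{s}{ED}\,(1-\cos\delta)\simeq\frac{8sM^2}{ED^3},
$$

the last form holding for $D\gg M$. Equivalent Schwarzschild solutions are known [8, 11]. They confirm the non-planar motion found in Ref. [2], although no term linear in $M$ survives a complete passage.

## Appendix A. Derivation of the ray equations

Write $e=(e_1+ie_2)/\sqrt2$. Then

$$
S^{ab}=s\,(e_1^ae_2^b-e_2^ae_1^b),\qquad B=e_{2a}De_1^a,
$$

and

$$
dB=De_{2a}\wedge De_1^a+\frac12R_{abcd}\,e_2^ae_1^b\,dx^c\wedge dx^d .
$$

The null vector

$$
\tilde n=\frac{t}{t\cdot p}-\frac{p}{2(t\cdot p)^2}
$$

completes the frame, so that

$$
g^{ab}=p^a\tilde n^b+\tilde n^ap^b-e_1^ae_1^b-e_2^ae_2^b .
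$$

We insert this into the first term of $dB$. The $e_1$ and $e_2$ parts vanish, because $e_1\cdot De_1=e_2\cdot De_2=0$. Moving the derivatives onto $p$ and $\tilde n$ leaves

$$
s\,De_{2a}\wedge De_1^a=-S^{ab}Dp_a\wedge D\tilde n_b .
$$

Since $S$ annihilates $p$ and $t$, it follows that

$$
s\,dB=-\frac{S^{ab}Dp_a\wedge Dt_b}{t\cdot p}+\frac{S^{ab}Dp_a\wedge Dp_b}{2(t\cdot p)^2}-\frac14R_{abcd}S^{ab}\,dx^c\wedge dx^d .
$$

The spin tensor is rational in $p$, with poles only at $t\cdot p=0$. This proves property 2 of Section 2.2. At fixed $x$ and $t\cdot p=1$, only the middle term remains. It gives $dB=(e_1\cdot dp)\wedge(e_2\cdot dp)$, which is property 3.

Contraction with $X$ gives

$$
i_X(s\,dB)=\frac{S^{ab}p^c\nabla_ct_b}{t\cdot p}\,Dp_a+\frac12R_{abcd}\,p^bS^{cd}\,dx^a .
$$

Let $X+Y$ be the vector field of Eq. (1). The expression above equals $-i_Y\omega$, so

$$
i_{X+Y}(\omega+s\,dB)=O(s^2).
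$$

This is property 1.

## Appendix B. A reduction without a shear-free congruence

In coordinates $(x^0,x^1,x^2,z)$ with $z>0$, define a Lorentzian metric by

$$
g^{ab}p_ap_b=4UV-K^2-p_z^2,
$$

$$
U=p_0+zp_1,\qquad V=p_1-z^2p_0,\qquad K=p_2+zp_0-z^2p_1 .
$$

In a suitable spin frame, and after a constant rescaling of $\xi$, we have on the future cone

$$
U=\xi^0\bar\xi^0,\qquad V=\xi^1\bar\xi^1,\qquad K=\xi^0\bar\xi^1+\xi^1\bar\xi^0 .
$$

Put $P=p_0\xi^0-p_1\xi^1$, which has valence $(2,1)$. Solving for $p_0$ and $p_1$ gives

$$
(1+z^3)P=\bar\xi^0\,\xi^0(\xi^0-z^2\xi^1)-\bar\xi^1\,\xi^1(z\xi^0+\xi^1).
$$

The two quadratics in $\xi$ have no common root, so $P$ is irreducible. Next,

$$
P\bar P=p_0^2U+p_1^2V-p_0p_1K=p_0^3+p_1^3-p_0p_1p_2 .
$$

This is a constant of geodesic motion, so $\bar P\,XP=-P\,X\bar P$. Since $P$ and $\bar P$ are coprime, $P$ divides $XP$. Theorem 1 gives a reduction with a cubic denominator.

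Suppose that some open set carried a shear-free null geodesic congruence. We first show that there would be one invariant under the three translations $\partial/\partial x^i$.

If the Weyl tensor is nonzero somewhere in the set, then near that point the congruence is a principal null direction, because $\kappa=\sigma=0$ implies $\Psi_0=0$. There are finitely many principal directions at each point, and the translations preserve them. By continuity the congruence is invariant.

If the Weyl tensor vanishes on the set, the twistor equation has a four-dimensional space of local solutions [15]. The three commuting Lie derivatives have a common eigenvector in this space. Where it is nonzero, it defines an invariant shear-free congruence.

For an invariant congruence $o_A$, the complex momenta with $o_A\xi^A=0$ form a totally null plane $\Pi(z)$. This plane does not contain the non-null covector $dz$. It does not lie in $p_z=0$ either, since a nondegenerate three-space contains no totally null plane. Its projection to $(p_0,p_1,p_2)$ is therefore a plane

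$$
c_0(z)p_0+c_1(z)p_1+c_2(z)p_2=0 .
$$

The left side is divisible by $o_A\xi^A$, so the vector $\sum c_i\,\partial/\partial x^i$ is null. By Eq. (4), its derivative along $X$, which is $-p_z\sum c_i'p_i$, also vanishes on $\Pi$. Hence $c'$ is proportional to $c$, and we may take the $c_i$ constant and not all zero.

Expressing $p_0,p_1,p_2$ through $U,V,K$, the condition that this vector be null reads

$$
(c_0-zc_2+z^2c_1+z^4c_2)(c_1-zc_0+2z^2c_2)=c_2^2\,(1+z^3)^2 .
$$

It must hold on an interval of $z$. The coefficient of $z^6$ gives $c_2=0$. What remains is $(c_0+z^2c_1)(c_1-zc_0)=0$, which forces $c_0=c_1=0$. This is a contradiction, so no open set carries a shear-free null geodesic congruence.
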